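\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{The width of a cable knot by counting pairs of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zupan's theorem that a $(p,q)$-cable $K$ of a nontrivial knot $J$ has Gabai width $w(K)=q^2\cdot w(J)$, and that its thin positions come from cabling thin positions of $J$. The width of an embedding is twice the number of ordered pairs of rising arcs that share a height. We compare this count for the cable with the count for one longitude of the companion torus. Neither the knot nor the torus has to be simplified first, and the thin positions are read off from the case of equality.
\end{abstract}
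\maketitle

\section{Introduction}

Schubert \cite{schub} shows that passing from a nontrivial knot $J$ to a $(p,q)$-cable $K$ multiplies the bridge number by $q$; see also Schultens \cite{bridge}. For the width introduced by Gabai \cite{gabai}, Zupan \cite{zupan1,zupan2} conjectures that a satellite with wrapping number $n$ is at least $n^2$ times as wide as its companion. The main theorem of \cite{zupan2} settles the case of cables and describes their thin positions. Our purpose is to give a simpler proof of it.

\begin{thm}[Zupan]\label{main}
Let $J$ be a nontrivial knot and $K$ its $(p,q)$-cable. Then
\[ w(K)=q^2\cdot w(J). \]
Moreover, up to slides in the companion torus and level-preserving isotopy, the thin positions of $K$ are exactly the obvious cables of thin positions of $J$.
\end{thm}

Obvious cables and slides are defined in Section \ref{torus}. In \cite{zupan2} the second assertion is likewise obtained up to isotopies that restore the width only at the end, namely disk slides and cancellations of saddles. Here one slide suffices, and Lemma \ref{shape} describes a thin position before it is moved at all.

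Zupan's proof first removes the inessential saddles of the companion torus, using the Pop Over Lemma of \cite{bridge} and an isotopy from \cite{zupan1}. It then applies three kinds of moves to put the knot in an efficient position on the torus. Guo and Li \cite{guoli} later prove the more general inequality $w(K)\geq n^2\cdot w(J)$ for satellites of winding number $n$. This gives a second proof of the formula, though they do not classify thin positions. They compare the knot with the unique cycle in the Reeb graph of the companion \emph{solid} torus. Their argument needs two results of Scharlemann and Schultens \cite{planar}: a reimbedding theorem to find the cycle, and the bound $w(J\# J')\geq w(J)$, since the cycle may be locally knotted. They then modify the knot arc by arc and estimate its width with a calculus of words.

We borrow from Guo and Li the idea of following the cycle of a Reeb graph, but apply it to the torus itself. The cycle then lifts to a longitude, which automatically has the knot type of $J$. When the torus has no inessential saddles, this is the longitude constructed in \cite{zupan2}, and our innermost circle argument also appears there. The new step is Lemma \ref{count}, a count of pairs of arcs that replaces the simplifying moves and word estimates of both papers and also decides when equality holds. The only substantial result we quote is a classical consequence of the loop theorem \cite[Chapter 4]{rolfsen}: \emph{the boundary of the exterior of a nontrivial knot is $\pi_1$-injective in that exterior.}

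\section{Preliminaries}

Let $h:S^3\to\mathbb R$ be the standard height function. An \emph{embedding} of a knot $K$ is a smooth representative $k$ that avoids the two poles and for which $h|_k$ is Morse with distinct critical values. A \emph{gap} is an open interval between consecutive critical values. The \emph{width} $w(k)$ is the sum of the numbers $|k\cap h^{-1}(r)|$, with one $r$ taken from each gap, and $b(k)$ is the number of maxima. Their least values over all embeddings are $w(K)$ and $b(K)$, and $k$ is a \emph{thin position} if $w(k)=w(K)$.

Listed by height, the critical points of $k$ fall into maximal \emph{blocks} of minima and of maxima. A level sphere between consecutive blocks is \emph{thick} if the block just below it consists of minima, and \emph{thin} otherwise. If we choose one sphere between each two consecutive blocks, these spheres cut $S^3$ into \emph{slabs}, each containing one block.

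Orient $k$. A \emph{rise} is an arc of $k$ running from a minimum to the next maximum. Two rises $\alpha,\alpha'$ \emph{overlap} if the intervals $h(\alpha)$ and $h(\alpha')$ intersect. Let $N(k)$ be the number of ordered pairs of overlapping rises, including the pairs $(\alpha,\alpha)$. The following identity is a reformulation of the quadratic formulas for width in \cite{planar} and \cite{zupan2}; we prove it directly.

\begin{lemma}\label{pairs}
For every embedding $k$, we have $w(k)=2N(k)$.
\end{lemma}

\begin{proof}
The knot crosses a regular level sphere upward as often as downward. Hence $w(k)/2$ is the sum, over all rises $\alpha$, of the number of gaps in $h(\alpha)$; that is,
\[ \frac{w(k)}2=\sum_\alpha\bigl(1+\#\{\text{critical values interior to }h(\alpha)\}\bigr). \]
The terms $1$ count the pairs $(\alpha,\alpha)$. Each critical point is an end of exactly one rise. If $\alpha\neq\alpha'$ overlap, then exactly two of the four endpoints of $h(\alpha)$ and $h(\alpha')$ are interior to the other interval; if they do not overlap, none is. So the remaining terms count the ordered pairs of distinct overlapping rises.
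\end{proof}

\section{A longitude of the companion torus}\label{torus}

Let $V\subset S^3$ be a solid torus whose core is a nontrivial knot $J$. The \emph{$(p,q)$-cable} $K$ of $J$ is the knot type of a simple closed curve on the \emph{companion torus} $T=\partial V$ that is homologous to $p$ meridians plus $q\geq 1$ longitudes. Its algebraic intersection number with a meridian is $\pm q$.

\begin{defn}
Let $j$ be an embedding of $J$. An \textbf{obvious cable} of $j$ is an embedding of $K$ that runs $q$ times parallel to $j$ on the boundary of a narrow tube about $j$, so that each critical point of $j$ is replaced by $q$ nearby critical points of the same type and no others appear.
\end{defn}

Every $j$ has an obvious cable, since the twisting required by $p$ can be placed along a monotone stretch of the tube. Each rise of $j$ is replaced by $q$ rises, and these overlap exactly when the original rises do. By Lemma \ref{pairs},
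\begin{equation}\label{upper}
\text{an obvious cable of $j$ has width } q^2\cdot w(j).
\end{equation}

Now let $k$ be any embedding of $K$. Carrying $V$ along by an ambient isotopy, we have $k\subset T$. We ask only that $T$ be in general position: it avoids the poles, and $h|_T$ is Morse with distinct critical values. This can be arranged without moving $k$. Indeed, near each critical point of $k$, turn $T$ slightly about $k$ so that it is not tangent to the level sphere. Then $h|_T$ has no critical points on $k$, and we perturb $T$ away from $k$.

\begin{defn}
Cut $k$ into arcs by one thick or thin sphere between each two consecutive blocks. A \textbf{slide} is an isotopy of $k$ in $T$ that keeps the cut points on their spheres, and at the end of which each arc is back in its slab with the same number and type of critical points as before.
\end{defn}

The result of a slide has the same width as $k$, with the chosen spheres still thick and thin. Slides will not be used until the final step of the proof.

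A \emph{level circle} is a component of a level set of $h|_T$ that contains no critical point. It is \emph{essential} if it bounds no disk in $T$, or equivalently if it does not separate $T$. The component through a saddle is a figure eight, with a pair of pants as a neighborhood.

\begin{lemma}\label{long}
The essential level circles are meridians of $V$. There is an embedding $j\subset T$ of $J$ that crosses each of them exactly once and misses all other level circles. Each critical point of $j$ is a saddle of $T$ whose figure eight consists of two meridians, each crossed once by $j$.
\end{lemma}

\begin{proof}
Collapse each component of each level set of $h|_T$ to a point. The result is a connected graph $\Gamma$, the Reeb graph. It has a vertex of valence one for each of the $e$ extrema of $h|_T$ and a vertex of valence three for each of the $s$ saddles. Thus
\[ \chi(\Gamma)=(e+s)-\tfrac12(e+3s)=\tfrac12\chi(T)=0, \]
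and $\Gamma$ contains exactly one cycle $C$. (This count is well known; see \cite{reeb}.) A level circle separates $T$ if and only if its image separates $\Gamma$, so the essential level circles are those lying over $C$.

Choose a level sphere transverse to $T$ that contains essential circles. Let $c$ be innermost among them, bounding a level disk $D$. The component of $D\setminus T$ adjacent to $c$ is a planar surface on one side of $T$, and its other boundary circles bound disks in $T$. So $c$ is null-homotopic on that side. Since $J$ is nontrivial, that side is $V$, and $c$ is a meridian. The other essential level circles are disjoint from $c$, so they are meridians as well.

Each vertex of $C$ is a saddle, and two of the three boundary circles of its pair of pants lie over $C$. If one is above the saddle and one below, join them in the pair of pants by a monotone arc. If both are on the same side, join them by an arc whose only critical point is a nondegenerate extremum at the saddle. In this second case the two circles are parallel to the two loops of the figure eight, and the arc crosses each loop once. Over the rest of $C$ lie annuli foliated by level circles; connect the chosen arcs by monotone arcs across these annuli. The resulting curve $j$ meets the level circles as claimed. Since it crosses a meridian once, it is isotopic in $V$ to the core.
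\end{proof}

Fix this longitude $j$, and orient $j$ and $k$ so that they wind around $V$ in the same direction. Put $b=b(j)$, and let $\beta_1,\dots,\beta_b$ be the rises of $j$ in cyclic order. Extend the notation by $\beta_{i+b}=\beta_i$.

\begin{lemma}\label{points}
There are distinct points $x_1,y_1,\dots,x_{qb},y_{qb}$, in this cyclic order on $k$, such that $h(\beta_i)=[h(x_i),h(y_i)]$ for every $i$.
\end{lemma}

\begin{proof}
At each critical point of $j$, choose one loop of the figure eight. These $2b$ disjoint level meridians occur around $T$ in the order in which $j$ crosses them. Unroll $T$ to the infinite cylinder in which meridians lift to closed curves. Number the lifts of the chosen loops consecutively as $\mu_n$, $n\in\mathbb Z$, with $\mu_1$ corresponding to the bottom of $\beta_1$.

A lift of $k$ is a line running from one end of the cylinder to the other. It is invariant under the deck transformation $\tau$ that takes $\mu_n$ to $\mu_{n+2qb}$. Let $z_n$ be the first point of this line on $\mu_n$. The line must meet $\mu_n$ before it can reach $\mu_{n+1}$, so $z_n$ precedes $z_{n+1}$. Also $\tau(z_n)=z_{n+2qb}$. Hence $z_1,\dots,z_{2qb}$ project to the required points.
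\end{proof}

\section{The width of a cable}

We keep the notation of the previous section and compare the rises of $k$ with those of $j$.

\begin{lemma}\label{count}
We have $b(k)\geq q\cdot b(j)$ and $w(k)\geq q^2\cdot w(j)$. If $w(k)=q^2\cdot w(j)$, then the rises of $k$ can be listed as $\alpha_1,\dots,\alpha_{qb}$ so that
\begin{enumerate}
\item[(a)] $h(\alpha_i)\supset h(\beta_i)$, and
\item[(b)] $\alpha_i$ overlaps $\alpha_l$ if and only if $\beta_i$ overlaps $\beta_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a rise of $k$ has \emph{index} $i$ if it meets the arc of $k$ from $x_i$ to $y_i$. No rise has two indices. If one did, it would contain the arc from some $y_l$ to $x_{l+1}$ (subscripts modulo $qb$). But $h(y_l)>h(x_{l+1})$, because $j$ descends from the top of $\beta_l$ to the bottom of $\beta_{l+1}$.

On its way from $x_i$ to $y_i$, the knot $k$ crosses every intermediate regular level upward. So the height intervals of the rises of index $i$ cover $h(\beta_i)$. In particular every index occurs, and $b(k)\geq qb$.

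There are $q^2N(j)$ ordered pairs $(i,l)\in\{1,\dots,qb\}^2$ for which $\beta_i$ overlaps $\beta_l$. For each of them, pick a height in $h(\beta_i)\cap h(\beta_l)$, and choose a rise of index $i$ and a rise of index $l$ that attain this height. Different pairs $(i,l)$ give different ordered pairs of overlapping rises. Thus $N(k)\geq q^2N(j)$, and $w(k)\geq q^2\cdot w(j)$ by Lemma \ref{pairs}.

If equality holds, then every ordered pair of overlapping rises of $k$ has been chosen. In particular each pair $(\alpha,\alpha)$ has been chosen, so each rise has an index. Only one pair was chosen for $(i,i)$, so only one rise $\alpha_i$ has index $i$. The covering property now gives (a), and with it the ``if'' part of (b). Conversely, if $\alpha_i$ overlaps $\alpha_l$, then this pair was chosen, so $\beta_i$ overlaps $\beta_l$.
\end{proof}

\begin{thm}\label{width}
We have $w(K)=q^2\cdot w(J)$, and every obvious cable of a thin position of $J$ is a thin position of $K$.
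\end{thm}

\begin{proof}
By Lemmas \ref{long} and \ref{count}, every embedding $k$ of $K$ satisfies
\begin{equation}\label{lower}
w(k)\geq q^2\cdot w(j)\geq q^2\cdot w(J).
\end{equation}
By \eqref{upper}, an obvious cable of a thin position of $J$ attains this bound.
\end{proof}

\section{Thin positions of cables}

Suppose now that $k$ is a thin position of $K$. Then both inequalities in \eqref{lower} are equalities. Hence $j$ is a thin position of $J$, and conclusions (a) and (b) of Lemma \ref{count} hold. We first show that $k$, as it stands, follows $j$ arc by arc.

\begin{lemma}\label{shape}
The thick and thin spheres of $k$ and $j$ can be chosen to coincide. The essential level circles on these spheres cut $T$ into annuli. In each such annulus $A$, the set $j\cap A$ is one spanning arc and $k\cap A$ consists of $q$ spanning arcs. These $q+1$ arcs lie in a single slab, and they are all monotone, or each has a maximum as its only critical point, or each has a minimum as its only critical point.
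\end{lemma}

\begin{proof}
Send the bottom and top of $\alpha_i$ to the bottom and top of $\beta_i$. This is a $q$-to-one map from the critical points of $k$ onto those of $j$, and it preserves their type. It also preserves the order in height of any minimum and any maximum. Indeed, if $\beta_i$ and $\beta_l$ overlap, then so do $\alpha_i$ and $\alpha_l$, and in both knots the bottom of either rise is below the top of the other. Otherwise $h(\alpha_i)$ and $h(\alpha_l)$ are disjoint by (b), and by (a) they are stacked in the same order as $h(\beta_i)$ and $h(\beta_l)$. Therefore the map takes the $n$th block of $k$ onto the $n$th block of $j$.

By (a), a minimum of $k$ is no higher than its image, and a maximum is no lower. So a thick sphere of $j$ separates the corresponding blocks of $k$, and a thin sphere of $k$ separates the corresponding blocks of $j$. Choose the spheres in this way, transverse to $T$. Each slab then contains $q$ times as many critical points of $k$ as of $j$, all of one type. It follows that each chosen sphere $S$ satisfies
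\[ |k\cap S|=q\cdot|j\cap S|. \]

By Lemma \ref{long}, the sphere $S$ contains exactly $|j\cap S|$ essential circles. Each is a meridian, so $k$ meets it at least $q$ times. Hence $k$ crosses each exactly $q$ times, always in the same direction, and meets $S$ nowhere else. This gives the spanning arcs, and shows that their interiors miss the chosen spheres. The arcs in $A$ all leave the same boundary circle on the same side of its sphere, so they lie in one slab. Since the slab contains critical points of only one type, each arc has at most one. It has one precisely when both circles of $\partial A$ lie on the same sphere.
\end{proof}

It remains to gather the $q$ strands into a narrow tube.

\begin{proof}[Proof of Theorem \ref{main}]
In view of Theorem \ref{width}, we need only turn the thin position $k$ into an obvious cable of a thin position of $J$. On one of the spheres of Lemma \ref{shape}, let $c$ be an innermost essential circle, bounding a level disk $D$. By Lemma \ref{long}, the interior of $D$ misses $j$. Thicken $D$ on one side to a short stack of level disks $D\times I$, with $c\times I\subset T$, that meets $j$ only in a monotone arc on $c\times I$. Choose a band $B\subset T$ about $j$, narrow enough to meet $D\times I$ only in a strip along that arc. In $B$ take $q$ close parallel copies of $j$. Since $h|_j$ is Morse, each copy has one critical point near each critical point of $j$, of the same type, and no others. We may take all their critical values to be distinct.

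Move the $q$ points of $k\cap c$ along $c$ onto these copies. Then go around $T$ from $c$, starting on the side away from $c\times I$, one annulus of Lemma \ref{shape} at a time. Two systems of $q$ disjoint spanning arcs in an annulus that have the same initial points differ by an isotopy that fixes the first boundary circle and moves the second within itself. So we can lay the arcs of $k$ on the copies of $j$, pushing any twisting ahead, until we reach $c\times I$. There we make the $q$ arcs monotone, keeping their ends fixed. By Lemma \ref{shape}, each arc of $k$ ends in its original slab with its original number and type of critical points. This isotopy is therefore a slide.

Finally, a level-preserving isotopy that fixes $B$ shrinks $D\times I$ to a narrow cylinder along the strip. Thicken $B$ slightly toward the side on which this cylinder lies. The thickened band and the cylinder form a narrow tube with the knot on its boundary, and the knot is an obvious cable of the core of this tube. The core is a slight push-off of $j$, so it is a thin position of $J$.
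\end{proof}

Following \cite{zupan2}, call a knot $L$ \emph{bridge-thin} if $w(L)=2\,b(L)^2$. Our count also recovers Schubert's formula for cables, and with it the corollary that Zupan draws from the theorem.

\begin{cor}
Let $K$ be a $(p,q)$-cable of a nontrivial knot $J$. Then $b(K)=q\cdot b(J)$, and $K$ is bridge-thin if and only if $J$ is.
\end{cor}

\begin{proof}
Lemma \ref{count} gives $b(K)\geq q\cdot b(J)$, and obvious cables give the reverse inequality. Hence $w(K)-2\,b(K)^2=q^2\bigl(w(J)-2\,b(J)^2\bigr)$.
\end{proof}

\end{document}
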